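\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the infinite divisibility of square roots of HCM random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a positive random variable with infinite mean is infinitely divisible whenever its square has a hyperbolically completely monotone density. This takes the Thorin--Bondesson criterion outside the generalized Gamma convolutions, and even outside the self-decomposable laws. The exponent two is best possible. For the generalized Beta variables $(\gamma_b/\gamma_a)^s$, whose infinite divisibility for $s<1$ was a question of Bosch and Simon, we find a transition at $s=1/2$. These variables are infinitely divisible for all $b$ if $s\ge\max(a,1/2)$. For every $a$ and all large $b$, they are infinitely divisible if $s>1/2$ and are not if $s<1/2$.
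\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $\gamma_a$ be a Gamma random variable with shape parameter $a$. Different variables in a product or a quotient are always independent. Among the laws on $\R^+$, we consider the classes
$$\cH\;\subset\;\cG\;\subset\;\cS\;\subset\;\cI.$$
Here $\cI$ and $\cS$ are the infinitely divisible and the self-decomposable laws, and $\cG$ consists of the generalized Gamma convolutions, that is, the weak limits of sums of independent scaled Gamma variables. The class $\cH$ consists of the laws with a hyperbolically completely monotone (HCM) density $f$, which means that for each $u>0$ the product $f(uv)f(u/v)$ is a completely monotone (CM) function of $v+1/v$. General references are \cite{B92,Sato,SSV,SVH}.

The inclusion $\cH\subset\cG$ grew out of Thorin's work on the Pareto and lognormal laws \cite{T} and is due to Bondesson \cite{B79,B92}. It is the main tool for reading infinite divisibility off a density. In particular it gives $Y^s\in\cI$ for all $Y\in\cH$ and $|s|\ge1$. Recent work stays in this range of exponents: proofs of Bondesson's conjecture \cite{B15} that $\cG$ is closed under powers $s\ge1$ have been announced by Sj\"odin \cite{Sj} and by Wang and Yin \cite{WY}.

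Much less is known for $|s|<1$. Bosch and Simon \cite{BS} proved that all negative powers of Beta variables are in $\cI$ and that all negative powers of Gamma variables are in $\cG$. On the other hand $\gamma_b^s\notin\cI$ for $0<s<1$, because its tail is too thin. They ended their paper by asking about the generalized Beta variables of the second kind
$$X_{a,b,s}\;=\;(\gamma_b/\gamma_a)^s,\qquad a,b>0,\quad 0<s<1,$$
which have a heavy tail and a density proportional to $x^{b/s-1}(1+x^{1/s})^{-a-b}$. This family contains Burr, log-logistic and half-Student laws. They obtained $X_{a,b,s}\in\cI$ for $a\le1/2\le s\le b=1-a$. The case $a=b=s=1/2$ is the half-Cauchy law, which is in $\cI$ by Bondesson \cite{B87} and in $\cS$ by Di\'edhiou \cite{D}.

None of the variables $X_{a,b,s}$ belongs to $\cG$, see Section 3.1. The other classical criteria, log-convexity and the Steutel--Kristiansen theorem on scale mixtures of $\gamma_2$ \cite{K,SVH}, do not apply to a density which is $o(x)$ at the origin. Our main result is a general criterion with no restriction on the rate of vanishing at zero.

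\begin{theorem}\label{t1}
Let $X$ be a positive random variable such that $X^2\in\cH$, and let $\varphi$ be its characteristic function. The following are equivalent.
\begin{enumerate}
\item[(i)] $\E[X]=\infty$.
\item[(ii)] $|\varphi|^2$ is CM on $(0,\infty)$.
\item[(iii)] $|\varphi|$ is positive and log-convex on $(0,\infty)$.
\end{enumerate}
When they hold, $X$ is infinitely divisible, with no drift and with L\'evy density
\begin{equation}\label{levy}
\nu(x)\;=\;\frac{2}{\pi x^2}\int_0^\infty(1-\cos tx)\,(\log|\varphi|)''(t)\,dt,\qquad x>0.
\end{equation}
\end{theorem}

Thus, for $Y\in\cH$, one has $Y^s\in\cI$ as soon as $s\ge1/2$ and $\E[Y^s]=\infty$. Property (ii) says that the difference of two independent copies of $X$ is a scale mixture of Cauchy laws. The half-normal law shows that the assumption of infinite mean cannot simply be dropped.

The Thorin--Bondesson theorem is about products of negative powers of polynomials with real negative zeros. The first item below allows the zeros to lie anywhere in the closed left half-plane.

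\begin{corollary}
The following are infinitely divisible.
\begin{enumerate}
\item Every probability density $C x^{\beta-1}e^{-\lambda x}\prod_{j=1}^nP_j(x)^{-c_j}$ on $(0,\infty)$, where $\lambda\ge0$, $c_j>0$, the $P_j$ are monic real polynomials with no zero in $\{\Re z>0\}$, and $\sum_jc_j\deg P_j\le\beta+1$.
\item Every product $\gamma_{a_1}^{s_1}\cdots\gamma_{a_n}^{s_n}$ with infinite mean and with all $|s_j|\ge1/2$. In particular, $X_{a,b,s}\in\cI$ for all $b>0$ if $s\ge\max(a,1/2)$.
\item The Euclidean norm of an isotropic stable vector of index at most one, in any dimension.
\end{enumerate}
\end{corollary}

The next result shows that $s=1/2$ is a true threshold for the question of Bosch and Simon, whatever the tail parameter $a$.

\begin{theorem}\label{t2}
\begin{enumerate}
\item[(a)] If $s<1/2$, there exists $b_0(s)$ such that $X_{a,b,s}\notin\cI$ for all $b\ge b_0(s)$ and all $a>0$.
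\item[(b)] If $1/2<s<1$ and $a>0$, there exists $b_1(a,s)$ such that $X_{a,b,s}\in\cI$ for all $b\ge b_1(a,s)$.
\end{enumerate}
\end{theorem}

By part (a), the hypothesis $X^2\in\cH$ in Theorem \ref{t1} cannot be weakened to $X^p\in\cH$ for any $p>2$, even if $X$ is required to have an arbitrarily small tail index. At the threshold itself, self-decomposability is lost.

\begin{theorem}\label{t3}
For every $a>0$, one has $X_{a,b,1/2}\notin\cS$ for all large $b$.
\end{theorem}

For instance, the norm of a standard Cauchy vector in $\R^d$ is distributed as $X_{1/2,d/2,1/2}$. It is infinitely divisible for every $d$, and self-decomposable for $d=1$, but not self-decomposable for large $d$. Hence Theorem \ref{t1} cannot be obtained from $\cG$, nor from the perpetuities of spectrally negative L\'evy processes used in \cite{BS}, since both lead to $\cS$.

The proof of Theorem \ref{t1} rests on the product $f(v)f(v+x)$, an additive counterpart of Bondesson's product $f(uv)f(u/v)$. We continue its integral in $v$ analytically in $x$, and find a sign on the imaginary axis by reducing to Gaussian integrals. We then apply a one-sided form of P\'olya's criterion, whose log-convex version is classical for symmetric laws, see Chapter IV of \cite{SVH}. Theorems \ref{t2} and \ref{t3} come from a scaling limit as $b\to\infty$. The proofs are in Section 2, and Section 3 discusses the cases which remain open.

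\section{Proofs}

Complex powers are principal powers. We use the following known facts.

\smallskip
(F1) The class $\cH$ contains the Gamma laws and is closed under independent products and under powers of modulus at least one \cite[Chapter 5]{B92}. By the canonical representation of HCM functions in the same chapter, a density $f$ is that of a variable $X$ with $X^2\in\cH$ if and only if it is positive, smooth and
\begin{equation}\label{rep}
\frac{xf'(x)}{f(x)}\;=\;A-A_\infty x^2+\frac{A_0}{x^2}+\int_{(0,\infty)}\Big(\frac{\tau^2}{x^2+\tau^2}-\frac{\tau^2}{1+\tau^2}\Big)\Pi(d\tau),
\end{equation}
with $A\in\R$, $A_0,A_\infty\ge0$ and a positive measure $\Pi$ integrating $\tau^2(1+\tau^2)^{-2}$.

(F2) A Stieltjes function is a function $\lambda\mapsto d+\int_{[0,\infty)}(\lambda+t)^{-1}U(dt)$ with $d\ge0$ and $U\ge0$. A function which is non-negative on $(0,\infty)$, is holomorphic on $\C\setminus(-\infty,0]$ and has non-positive imaginary part in the upper half-plane is a Stieltjes function \cite[Corollary 7.4]{SSV}.

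(F3) One has $Y\in\cG$ if and only if the derivative of the Laplace exponent $-\log\E[e^{-\lambda Y}]$ is a Stieltjes function \cite[Chapter 3]{B92}. The Laplace transform then extends without zeros to $\C\setminus(-\infty,0]$. The class $\cG$ is closed under independent products \cite[Theorem 1]{B15}.

\subsection{Proof of Theorem \ref{t1}}

The implication (ii) $\Rightarrow$ (iii) holds because non-zero CM functions are positive and log-convex. If $\E[X]<\infty$, the even function $|\varphi|^2$ has derivative zero at the origin. Under (iii) it would then be non-decreasing on $\R^+$, contrary to the Riemann--Lebesgue lemma. Hence (iii) $\Rightarrow$ (i).

We prove (i) $\Rightarrow$ (ii) in three steps, and infinite divisibility in a fourth one. The source of positivity is the following lemma.

\begin{lemma}\label{l1}
Let $0<\alpha\le1$ and $K(z)=(1+z)^{\alpha-1/2}(3-z)^{-1/2}$. For all $v>0$ and $T\ge0$,
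$$\int_\R K(\ii\eta)\,e^{-v\eta^2-\ii T\eta}\,d\eta\;\ge\;0.$$
\end{lemma}

\begin{proof}
For $\Im z>0$, let $\theta_1=\arg(1+z)$ and $\theta_2=-\arg(3-z)$. These are two angles of the triangle with vertices $-1,3,z$, so that $\theta_1+\theta_2<\pi$. Since $|\alpha-1/2|\le1/2$, we get
$$|\arg K(z)|\;=\;\big|(\alpha-\tfrac12)\theta_1+\tfrac12\theta_2\big|\;<\;\pi/2.$$
Thus $\Re K>0$ in the upper half-plane. Moreover, $K(x+\ii0)$ is real for $0\le x<3$ and is a positive multiple of $\ii$ for $x>3$.

By conjugate symmetry, the integral in the statement equals $2\Im\int_0^{\ii\infty}K(z)e^{vz^2-Tz}dz$. Set $z_0=T/2v\ge0$ and deform the path into the upper side of $[0,z_0]$ followed by the vertical half-line from $z_0$. This is legitimate because of the Gaussian decay, the singularity at $z=3$ being integrable. We obtain
$$2\int_0^{z_0}\Im K(x+\ii0)\,e^{vx^2-Tx}\,dx\;+\;2e^{-vz_0^2}\int_0^\infty\Re K(z_0+\ii\eta)\,e^{-v\eta^2}\,d\eta\;\ge\;0.\qedhere$$
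\end{proof}

\noindent\emph{Step 1: reduction to finite products.}
Assume (i) and let $f$ be the density of $X$. The right-hand side of \eqref{rep} is non-increasing. Write $-1-\alpha$ for its limit at infinity. We have $\alpha>0$ because $f$ is integrable, and $\alpha\le1$ because the mean is infinite. Hence $A_\infty=0$ and, by monotone convergence,
$$\frac{xf'(x)}{f(x)}\;=\;-1-\alpha+\frac{A_0}{x^2}+\int_{(0,\infty)}\frac{\tau^2}{x^2+\tau^2}\,\Pi(d\tau).$$
The sum of the last two terms is a locally uniform limit of finite sums $\sum_j2c_j\tau_j^2/(x^2+\tau_j^2)$ with $c_j,\tau_j>0$. Adding a term with $c_j=2$ and $\tau_j\to0$, we may assume $\sum_j c_j\ge2$. Therefore $f$ is a pointwise limit of functions
\begin{equation}\label{elem}
C\,x^{-1-\alpha}\prod_{j=1}^n\Big(1+\frac{\tau_j^2}{x^2}\Big)^{-c_j},\qquad c:=\sum_{j=1}^nc_j\ge2.
\end{equation}
After multiplication by $x$, all these functions are log-concave in the variable $\log x$, and the limit tends to zero at both ends. They are thus eventually dominated by a fixed integrable function, and the convergence holds in $L^1$. Since pointwise limits of CM functions are CM, it suffices to prove (ii) for a density $f$ of the form \eqref{elem}.

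\medskip
\noindent\emph{Step 2: analytic continuation of the symmetrized density.}
Let $X'$ be an independent copy of $X$. The density of $X-X'$ at $x>0$ is
$$C^2D(x)\;=\;\int_0^\infty f(v)f(v+x)\,dv.$$
Substitute $\zeta=1/(v(v+x))$. Then $|dv|=\zeta^{-3/2}(4+x^2\zeta)^{-1/2}\,d\zeta$ and
$$\Big(1+\frac{\tau^2}{v^2}\Big)\Big(1+\frac{\tau^2}{(v+x)^2}\Big)\;=\;(1+\tau^2\zeta)^2+\tau^2x^2\zeta^2.$$
Putting $\zeta=\rho/x$, we find
\begin{equation}\label{D}
D(x)\;=\;x^{-\alpha-\frac12}\int_0^\infty\frac{\rho^{\alpha-\frac12}}{\sqrt{4+x\rho}}\;\prod_{j=1}^n\prod_\pm\Big(1+\frac{\tau_j^2\rho}{x}\pm\ii\tau_j\rho\Big)^{-c_j}d\rho.
\end{equation}

Now let $x\ne0$ be complex with $\Re x\ge0$. Then $|4+x\rho|\ge4$. For each $j$, both factors $1+\tau_j^2\rho/x\pm\ii\tau_j\rho$ have real part at least $1$, and one of them has modulus at least $\max(\tau_j\rho,\tau_j^2\rho/|x|)$. The double product is therefore bounded in modulus by $\max\{1,\varepsilon\rho(1+1/|x|)\}^{-c}$, for some $\varepsilon>0$ independent of $x$ and $\rho$. As $c>\alpha+1/2$, formula \eqref{D} defines a function which is holomorphic for $\Re x>0$, is continuous for $\Re x\ge0$, $x\neq0$, and satisfies
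\begin{equation}\label{Dbound}
|D(x)|\;\le\;\mathrm{const}\cdot(1+|x|)^{-\alpha-1/2}.
\end{equation}

\medskip
\noindent\emph{Step 3: the sign on the imaginary axis.}
We claim that $\Im D(\ii r)\le0$ for all $r>0$. Replacing $X$ by $X/r$ preserves the form \eqref{elem}, so we may take $r=1$. Set $t_j^\pm=\tau_j^2\pm\tau_j\ge-1/4$ and
$$G(\zeta)\;=\;\zeta^{\alpha-\frac12}(4-\zeta)^{-\frac12}\prod_{j=1}^n(1+t_j^+\zeta)^{-c_j}(1+t_j^-\zeta)^{-c_j}.$$
Going back to $\zeta=\rho/x$ in \eqref{D} gives $D(\ii)=\int_0^{-\ii\infty}G(\zeta)\,d\zeta$. The function $G$ is holomorphic in $0<\Re\zeta<4$ and real on $(0,4)$. In the strip $0\le\Re\zeta\le1$ it is $O(|\zeta|^{\alpha-1/2})$ at zero and $O(|\zeta|^{\alpha-1-c})$ at infinity. Hence
$$-2\Im D(\ii)\;=\;\int_\R G(\ii\eta)\,d\eta\;=\;\int_\R G(1+\ii\eta)\,d\eta.$$
With $d_j^\pm=t_j^\pm/(1+t_j^\pm)$, the last integrand is a positive constant times $K(\ii\eta)\prod_j\psi_j(\eta)$, where
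$$\psi_j(\eta)\;=\;(1+\ii d_j^+\eta)^{-c_j}(1+\ii d_j^-\eta)^{-c_j}.$$
The reason for moving to the line $\Re\zeta=1$ is the identity
$$d_j^++d_j^-\;=\;\frac{2\tau_j^4}{1+\tau_j^2+\tau_j^4}\;>\;0.$$

If $d_j^-\ge0$, then $\psi_j(\eta)=\E[e^{-\ii\eta T_j}]$ for some random variable $T_j\ge0$. If $d_j^-<0$, then $d:=-d_j^-<d_j^+$ and
$$\psi_j(\eta)\;=\;(1+d^2\eta^2)^{-c_j}\Big(\frac{1+\ii d\eta}{1+\ii d_j^+\eta}\Big)^{c_j}\;=\;\E\big[e^{-d^2\gamma_{c_j}\eta^2}\big]\,\E[e^{-\ii\eta T_j}],$$
where $T_j\ge0$ has the positive L\'evy density $c_j(e^{-x/d_j^+}-e^{-x/d})/x$. Altogether, there are random variables $V,T\ge0$ such that
$$\prod_{j=1}^n\psi_j(\eta)\;=\;\E\big[e^{-V\eta^2-\ii T\eta}\big].$$
By Fubini's theorem and Lemma \ref{l1}, the integral of $K(\ii\eta)e^{-\varepsilon\eta^2}\prod_j\psi_j(\eta)$ is non-negative for every $\varepsilon>0$. Letting $\varepsilon\to0$ by dominated convergence proves the claim.

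The harmonic function $\Im D$ is bounded in the first quadrant by \eqref{Dbound}. It is non-positive on the boundary, except perhaps at the origin. By the maximum principle it is non-positive in the quadrant. Thus $y\mapsto D(\sqrt y)$ is a Stieltjes function by (F2). It is bounded and vanishes at infinity, so that
$$C^2D(x)\;=\;\int_{(0,\infty)}\frac{r}{\pi(x^2+r^2)}\,\mu(dr)$$
for some positive measure $\mu$. Taking Fourier transforms yields $|\varphi(t)|^2=\int e^{-r|t|}\mu(dr)$, which is (ii).

\medskip
\noindent\emph{Step 4: infinite divisibility.}
We return to a general $X$ satisfying (i)--(iii), and set $L(\lambda)=\E[e^{-\lambda X}]$. The function $u\mapsto L(\sqrt u)$ is the Laplace transform of $X^2/(4\gamma_{1/2})$, which is in $\cH\subset\cG$ by (F1). By (F3), $L$ has no zero in $\{\Re\lambda>0\}$, and by (iii) it has none on the imaginary axis.

Hence $\Phi=-\log L$ has a real part which is harmonic and non-negative in the right half-plane and continuous up to the boundary. Its boundary values are given by the even function $\Psi(t)=-\log|\varphi(t)|$. The Poisson--Herglotz representation gives
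\begin{equation}\label{poisson}
\Phi(\lambda)\;=\;d\lambda+\frac2\pi\int_0^\infty\frac{\lambda}{\lambda^2+t^2}\,\Psi(t)\,dt,\qquad\lambda>0,
\end{equation}
with $d\ge0$. The function $\Psi$ is smooth and concave on $(0,\infty)$, with $\Psi(0)=0$. The convergence of \eqref{poisson} forces $\Psi'(\infty)=0$, whence $\Psi(t)=\int_0^\infty\min(t,w)(-\Psi''(w))\,dw$. We now use the elementary formulas
$$\min(t,w)=\frac2\pi\int_0^\infty\frac{(1-\cos tx)(1-\cos wx)}{x^2}\,dx,\qquad\frac2\pi\int_0^\infty\frac{\lambda(1-\cos tx)}{\lambda^2+t^2}\,dt=1-e^{-\lambda x}.$$
All integrands being non-negative, Tonelli's theorem turns \eqref{poisson} into
$$\Phi(\lambda)\;=\;d\lambda+\int_0^\infty(1-e^{-\lambda x})\,\nu(x)\,dx,$$
with $\nu\ge0$ given by \eqref{levy}. This is the L\'evy--Khintchine formula. Finally, $d=0$ because the support of $X$ is $\R^+$. \qed

\subsection{Proof of Theorem \ref{t2}}

Set $p=1/s$, $\alpha=ap$ and $\beta=bp$. We work with $Y=b^{-s}X_{a,b,s}$, whose density is
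$$f(x)\;=\;C_b\,x^{-1-\alpha}\Big(1+\frac{x^{-p}}b\Big)^{-a-b},\qquad C_b=\frac{p\,\Gamma(a+b)}{b^a\,\Gamma(a)\Gamma(b)}.$$
Let $\Phi$ be the Laplace exponent of $Y$ and $M(\lambda)=\lambda\Phi'(\lambda)$. Thus $M(\lambda)$ is the mean of the probability density proportional to $e^{-w}f(w/\lambda)$. Since $x^{1-\beta}f(x)$ decreases, we have $M\le\E[\gamma_\beta]=\beta$. The function
$$\theta(x)\;=\;1+\frac{xf'(x)}{f(x)}\;=\;\frac{\beta-\alpha bx^p}{1+bx^p}$$
is decreasing, and we define $m=m(\lambda)\in(0,\beta)$ by $\theta(m/\lambda)=m$, that is,
\begin{equation}\label{m}
\lambda^p\;=\;\frac{b\,m^p(m+\alpha)}{\beta-m}\cdot
\end{equation}
An index $n$ will refer to a sequence of parameters $(a_n,b_n)$, with $s$ fixed.

\begin{lemma}\label{l2}
Suppose that $m_n=m_n(\lambda_n)\to\infty$, $m_n/\beta_n\to\kappa$ and $\alpha_n/(\alpha_n+m_n)\to\delta$. Then
$$M_n(\lambda_n\mu)/m_n\;\to\;N(\mu),\qquad\mu>0,$$
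where $N\equiv1$ if $\kappa=1$, and otherwise $N=N(\mu)$ is the unique solution in $(0,1/\kappa)$ of
\begin{equation}\label{N}
\mu^p\;=\;N^p\,\big(\delta+(1-\delta)N\big)\,\frac{1-\kappa}{1-\kappa N}\cdot
\end{equation}
\end{lemma}

\begin{proof}
Write $e^{-w}f(w/\lambda)=w^{m-1}e^{-w}h(w)$ with $m=m(\lambda)$. Then $wh'(w)/h(w)=\theta(w/\lambda)-m$, so that $h$ increases on $(0,m)$ and decreases on $(m,\infty)$. On each of these two intervals, the weight $h$ therefore reduces the conditional mean distance to $m$. Hence
$$|M(\lambda)-m|\;\le\;\max\big\{\E[\gamma_m-m\mid\gamma_m>m],\ \E[m-\gamma_m\mid\gamma_m<m]\big\}\;=\;O(\sqrt m)$$
as $m\to\infty$, uniformly in the parameters. It remains to show that $R_n=m_n(\lambda_n\mu)/m_n$ tends to $N(\mu)$. By \eqref{m}, $R_n$ is the root in $(0,\beta_n/m_n)$ of
$$\mu^p\;=\;R^p\,\frac{m_nR+\alpha_n}{m_n+\alpha_n}\,\frac{\beta_n-m_n}{\beta_n-m_nR}\cdot$$
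The right-hand side increases with $R$. If $\kappa<1$, it converges to the right-hand side of \eqref{N}, an increasing bijection from $(0,1/\kappa)$ onto $(0,\infty)$. If $\kappa=1$, it tends to zero for each $R<1$, while $R_n<\beta_n/m_n\to1$. In both cases $R_n\to N(\mu)$.
\end{proof}

\noindent\emph{Part (a).}
Let $s<1/2$ and suppose that $X_{a_n,b_n,s}\in\cI$ with $b_n\to\infty$. Choose $\lambda_n$ such that $m_n=\beta_n/2$. Along a subsequence, Lemma \ref{l2} applies with $\kappa=1/2$ and some $\delta\in[0,1]$. The function $y(\mu)=N(\mu)/\mu$ is CM, as a limit of CM functions. Hence it is holomorphic for $\Re\mu>0$. By \eqref{N},
\begin{equation}\label{chi}
y(\chi(w))\;=\;w,\qquad\text{where}\quad\chi(w)=\frac{2-\delta w^p}{w\,(1+(1-\delta)w^p)},
\end{equation}
for all small $w>0$. On the ray $w=\rho e^{\ii\pi s}$ we have
$$\chi(w)\;=\;e^{-\ii\pi s}\,\frac{2+\delta\rho^p}{\rho\,(1-(1-\delta)\rho^p)}\cdot$$
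The last fraction is positive for $0<\rho<(1-\delta)^{-s}$ and tends to infinity at both ends of this interval, which is $(0,\infty)$ if $\delta=1$. So it has a critical point $\rho_c$.

Join a small $\varepsilon>0$ to $\varepsilon e^{\ii\pi s}$ by a circular arc, and continue along the ray to $w_c=\rho_ce^{\ii\pi s}$. Since $\pi s<\pi/2$, the function $\chi$ maps this path into the open right half-plane. By analytic continuation, \eqref{chi} holds near $w_c$. This is impossible because $\chi'(w_c)=0$.

\medskip
\noindent\emph{Part (b).}
Fix $s\in(1/2,1)$, $a>0$ and $\omega\in(\pi/2,\pi s)$. Let $\cC$ be the cone of functions $F(\lambda)=\lambda^pS(\lambda^p)$, with $S$ a Stieltjes function. It is closed under dilations and pointwise limits. Its elements are holomorphic for $|\arg\lambda|<\pi s$. The inequality $|u+t|\ge(|u|+t)\cos(\frac12\arg u)$, valid for $t\ge0$, shows that on every closed subsector
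\begin{equation}\label{sector}
|F(\lambda)|\;\le\;\mathrm{const}\cdot F(|\lambda|)\;\le\;\mathrm{const}\cdot\max(1,|\lambda|^p)\,F(1),
\end{equation}
with a constant independent of $F$.

Let $\mathcal L$ be the contour made of the arc $\{|z|=1,\ |\arg z|\le\omega\}$ and the two rays $\{|z|\ge1,\ \arg z=\pm\omega\}$, oriented upwards. For $F\in\cC$ define
$$k_F(x)\;=\;\frac1{2\pi\ii}\int_{\mathcal L}e^z\,F(z/x)\,\frac{dz}z,\qquad x>0.$$
By \eqref{sector}, Vitali's theorem and dominated convergence,
\begin{equation}\label{cont}
F_n\to F\ \text{pointwise in }\cC\quad\text{and}\quad x_n\to x>0\qquad\Longrightarrow\qquad k_{F_n}(x_n)\to k_F(x).
\end{equation}

Let $Z_s\in\cG$ be the positive stable variable with Laplace exponent $u^s$. Then $\Phi(u^s)$ is the Laplace exponent of $Y^pZ_s=Z_s\gamma_b/(b\gamma_a)$, which belongs to $\cG$ by (F1) and (F3). Hence $M\in\cC$. Since $M\le\beta$, the function $\lambda\Phi'(\lambda)$ is bounded in a sector of half-angle larger than $\pi/2$. By the sectorial inversion theorem \cite[Theorem 2.6.1]{ABHN}, $\Phi'$ is the Laplace transform of $k_M$. So $Y\in\cI$ as soon as $k_M\ge0$, and the L\'evy density is then $k_M(x)/x$.

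Suppose that (b) fails. There are then $b_n\to\infty$ and $x_n>0$ with $k_{M_n}(x_n)<0$, and we may assume that $x_n$ converges in $[0,\infty]$. We rule out the three possibilities.

\smallskip
\emph{Case $x_n\to x\in(0,\infty)$.} The variables $Y_n$ converge in law to $\gamma_a^{-s}$, which belongs to $\cG$ by \cite[Theorem 4]{BS}. Hence $M_n(\lambda)\to M_\infty(\lambda)=\lambda\int(\lambda+t)^{-1}U(dt)$ for some non-zero positive measure $U$. By \eqref{cont} and Cauchy's formula,
$$k_{M_n}(x_n)\;\to\;k_{M_\infty}(x)\;=\;\int e^{-xt}\,U(dt)\;>\;0,$$
a contradiction.

\smallskip
\emph{Case $x_n\to0$.} Take $\lambda_n=1/x_n$. Then $m_n\to\infty$ by \eqref{m}, and along a subsequence Lemma \ref{l2} applies with $\delta=0$ and some $\kappa\in[0,1]$. By \eqref{cont}, $k_{M_n}(x_n)/m_n\to k_N(1)$. It suffices to prove that $k_N(1)>0$. This is clear if $\kappa=1$, since then $k_N\equiv1$.

Let $\kappa<1$ and $q=p/(p+1)$. By \eqref{N}, $x^qN(\mu/x)\to B\mu^q$ as $x\to\infty$, for some $B>0$. From \eqref{cont} and Hankel's formula we get $x^qk_N(x)\to B/\Gamma(1-q)$. Thus $k_N(j)>0$ for all large integers $j$.

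Now $N$ does not depend on $a$. It is also the limit in Lemma \ref{l2} for the parameters $(s,b_n)$ instead of $(a,b_n)$, if $\lambda_n$ is adjusted so as to keep the same $m_n$. For these parameters, $Y^2\in\cH$ and $\E[Y]=\infty$, so Theorem \ref{t1} applies. Formula \eqref{levy} and the inequality $1-\cos jt\le j^2(1-\cos t)$ show that the corresponding functions $k(x)=x\nu(x)$ satisfy $k(jx)\le jk(x)$. Passing to the limit by \eqref{cont}, we obtain $k_N(1)\ge k_N(j)/j>0$.

\smallskip
\emph{Case $x_n\to\infty$.} Let $\ell=\lfloor\alpha\rfloor+1$, and choose $\phi$ with $\omega-\pi/2<\phi<\pi s/2$. This is possible since $s<1$. For $|\arg x|\le\phi$ we have $\Re(x^{-p})\ge\varepsilon|x|^{-p}$ with $\varepsilon=\cos p\phi>0$. Hence, uniformly in $b\ge a+1$,
$$|f(x)|\;\le\;\mathrm{const}\cdot|x|^{-1-\alpha}\Big(1+\frac{\varepsilon|x|^{-p}}{a+1}\Big)^{-a-1}.$$
Rotating the path of integration to the ray $\arg x=-\phi$ continues the functions
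$$L_j(\lambda)=\int_0^\infty e^{-\lambda x}x^jf(x)\,dx$$
to $0\le\arg\lambda\le\omega$. On this ray, $|\arg(\lambda x)|$ stays below a fixed angle smaller than $\pi/2$. The above bound then gives, as $\lambda\to0$ in this sector and uniformly in $b\ge a+1$,
$$L_0(\lambda)\to1,\qquad L_j(\lambda)=O\big(\log(1/|\lambda|)\big)\ \ (0<j<\ell),\qquad L_\ell(\lambda)\sim C_b\,\Gamma(\ell-\alpha)\,\lambda^{\alpha-\ell}.$$
The last estimate follows from the substitution $w=\lambda x$ and dominated convergence. The same holds for $-\omega\le\arg\lambda\le0$ by conjugation.

The cumulant $(-1)^{\ell-1}\Phi^{(\ell)}$ equals $L_\ell/L_0$ plus a polynomial in the ratios $L_j/L_0$ with $j<\ell$. It is therefore also equivalent to $C_b\Gamma(\ell-\alpha)\lambda^{\alpha-\ell}$. Integrating by parts $\ell-1$ times, we have
$$x_n^\alpha\,k_{M_n}(x_n)\;=\;\frac1{2\pi\ii}\int_{\mathcal L}e^z\,x_n^{\alpha-\ell}\,(-1)^{\ell-1}\Phi_n^{(\ell)}(z/x_n)\,dz.$$
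The integrand is $O(|e^z||z|^p)$, uniformly in $n$. When $|z|/x_n$ is small, this follows from the equivalent just obtained. Otherwise it follows from \eqref{sector} and Cauchy's inequalities, because $M_n(1)$ is bounded. By dominated convergence and Hankel's formula, $x_n^\alpha k_{M_n}(x_n)\to\lim C_{b_n}=p/\Gamma(a)>0$. This is again a contradiction. \qed

\subsection{Proof of Theorem \ref{t3}}

Suppose that $X_{a,b_n,1/2}\in\cS$ with $b_n\to\infty$. Then $\Phi_n'$ is the Laplace transform of a non-increasing function, so that $M_n$ is a Bernstein function. Apply Lemma \ref{l2} with $p=2$, $\kappa=1/2$ and $\delta=0$. The limit $N$ is a Bernstein function, and it satisfies $N^3=\mu^2(2-N)$. It is bounded and $N(\mu)\le2\mu^{2/3}$. Hence $N(\mu)=\int(1-e^{-\mu x})\,\sigma(dx)$ for some positive measure $\sigma$. For $\mu,\mu'$ in the closed right half-plane, we deduce
\begin{equation}\label{holder}
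|N(\mu)-N(\mu')|\;\le\;\int\min(2,|\mu-\mu'|x)\,\sigma(dx)\;\le\;4N(|\mu-\mu'|)\;\le\;8|\mu-\mu'|^{2/3}.
\end{equation}

As in \eqref{chi}, with $\chi(w)=2/(w+w^3)$, we have $N(\chi(w))=2/(1+w^2)$ for small $w>0$. Since
$$\Re(w+w^3)=\Re w\,\big(1+(\Re w)^2-3(\Im w)^2\big),$$
the function $\chi$ maps the half-disc $\{\Re w>0,\ |w|<3^{-1/2}\}$ into the right half-plane. The identity thus holds on this half-disc and, by continuity, at $w_c=\ii\,3^{-1/2}$. But $\chi'(w_c)=0$, whereas the derivative of $2/(1+w^2)$ does not vanish at $w_c$. So \eqref{holder} gives $|w-w_c|=O(|w-w_c|^{4/3})$ as $w\to w_c$ in the half-disc, which is absurd. \qed

\subsection{Proof of the Corollary}

(1) Let $x>0$ and $\Re z<0$. Poisson's formula in the left half-plane gives
$$\log|x-z|\;=\;\frac1{2\pi}\int_\R\log(x^2+\tau^2)\,\frac{|\Re z|\,d\tau}{|z-\ii\tau|^2},$$
while $\log|x-z|=\frac12\log(x^2+|z|^2)$ if $\Re z=0$. Hence $f_0(x)=x^{\beta-1}\prod_j P_j(x)^{-c_j}$ has a representation \eqref{rep}. If $\lambda=0$, the condition on the degrees says that the mean is infinite, and Theorem \ref{t1} applies.

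If $\lambda>0$, set $c=\beta+1-\sum_j c_j\deg P_j\ge0$. The function $(1+\varepsilon x)^{-c}f_0(x)$ is integrable and of order $x^{-2}$ at infinity. By the previous case, it is a multiple of an infinitely divisible density. This property is preserved under multiplication by $e^{-\lambda x}$, and then in the limit $\varepsilon\to0$.

(2) The square of the product is in $\cH$ by (F1). Moreover, $\E[X_{a,b,s}]=\infty$ if and only if $a\le s$.

(3) For a vector of index $2\rho\le1$ in $\R^d$, the squared norm is distributed as a multiple of $\gamma_{d/2}Z_\rho$, and the norm has infinite mean. By \cite{BS2}, the positive stable variable $Z_\rho$ belongs to $\cH$ for $\rho\le1/2$. We conclude by (F1) and Theorem \ref{t1}. \qed

\section{Further remarks}

\subsection{On the remaining generalized Beta laws}

For $s<1$, the variable $X_{a,b,s}$ is never in $\cG$. Otherwise, by Theorems 4.1.1 and 4.1.4 of \cite{B92}, the function $(1+x^{1/s})^{-a-b}$ would be CM. This is impossible, since it is non-constant and has derivative zero at the origin.

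For each $s<1$, both answers to the question of \cite{BS} occur. On the one hand, differentiating twice shows that the density of $X_{a,b,s}$ is log-convex when
$$(a+b)(1-s)^2\;\le\;4s(s-b),$$
and then $X_{a,b,s}\in\cI$ by \cite[Theorem 51.4]{Sato}. On the other hand, $a^sX_{a,b,s}$ converges in law to $\gamma_b^s\notin\cI$ as $a\to\infty$. Since $\cI$ is closed, $X_{a,b,s}\notin\cI$ for fixed $b$ and all large $a$. In particular, the bound $b_1(a,s)$ of Theorem \ref{t2} tends to infinity with $a$.

We have not determined the exact boundary of the set $\{(a,b,s):X_{a,b,s}\in\cI\}$. We have also not decided whether part (b) of Theorem \ref{t2} extends to $s=1/2$ when $a>1/2$. Infinite mean is necessary for the log-convexity of $|\varphi|$, but Theorem \ref{t2} shows that it is not necessary for infinite divisibility.

\subsection{On square roots of generalized Gamma convolutions}

Theorem \ref{t1} implies that $\sqrt{Y/\gamma_{1/2}}\in\cI$ for every $Y\in\cH$. It is natural to ask whether this holds for every $Y\in\cG$. A positive answer would extend part (3) of the Corollary to the Euclidean norm of all centred elliptical Cauchy vectors.

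\end{document}
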